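\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ia}{I_{\alpha(\cdot)}}
\newcommand{\Hb}{\Ha_\infty^{\beta(\cdot)}}
\DeclareMathOperator{\diam}{diam}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Exponential decay for the variable order Riesz potential]
{An elementary proof of exponential decay for the variable order Riesz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Choquet integral, exponential integrability, Hausdorff content,
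Riesz potential, variable exponent}
\subjclass[2020]{46E35 (31C15, 46E30)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harjulehto and Hurri-Syrj\"anen on the
exponential decay, in Hausdorff content, of the level sets of the variable order
Riesz potential. It rests on the inequality $u\le 1+u^p$ and on counting disjoint
balls of equal radius. No maximal function and no theory of variable exponent
spaces is needed. The proof works for contents of every positive dimension, and
it also gives exponential integrability with the point-wise exponent
$n/(n-\alpha(x))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rn$ be non-empty, bounded and open, and let
$\alpha:\Omega\to(0,n)$ be continuous. The Riesz potential of variable order
$\alpha$ of a measurable function $f$ is
\[
\Ia f(x):=\int_\Omega\frac{|f(y)|}{|x-y|^{n-\alpha(x)}}\,dy,\qquad x\in\Omega.
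\]
For $f$ in the critical space $L^{n/\alpha(\cdot)}(\Omega)$ the potential may be
unbounded, but its level sets are exponentially small in the variable dimensional
Hausdorff content of Definition~\ref{def:content}. Our purpose is to prove this
by elementary means, in the following form.

\begin{theorem}\label{thm:main}
Suppose that $\alpha$ is $\log$-H\"older continuous in $\Omega$ and
\[
0<\alpha^-:=\inf_\Omega\alpha\le\alpha^+:=\sup_\Omega\alpha<n.
\]
Let $\beta:\Omega\to(0,n]$ be any function with $\inf_\Omega\beta>0$. Then there
are positive constants $c_1$ and $c_2$ such that
\[
\Hb\big(\{x\in\Omega:\Ia f(x)>t\}\big)
\le c_1\exp\big(-c_2t^{\frac{n}{n-\alpha^-}}\big)
\]
for every $t>0$ and every $f$ with $\|f\|_{L^{n/\alpha(\cdot)}(\Omega)}\le1$.
\end{theorem}

The main theorem of Petteri Harjulehto and Ritva Hurri-Syrj\"anen
\cite[Theorem 1.1]{HH21} is the case $\beta=n-\alpha$, with the stronger
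assumption $\|f\|_{L^{n/\alpha(\cdot)}(\Omega)}\le 1/(2(1+|\Omega|))$. In that
case our constants depend on the same data as theirs, see
Remark~\ref{rmk:constants}. For constant $\alpha$ and $\beta$ the theorem is due
to \'Angel D.~Mart\'inez and Daniel Spector \cite[Theorem 1.3]{MarS21}. It goes
back to N.~S.~Trudinger \cite{Tru67} and L.~I.~Hedberg \cite{Hed72} for the
Lebesgue measure, and to D.~R.~Adams \cite{Ad73} for measures with a growth
condition on balls.

The proof in \cite{HH21} replaces $n/\alpha$ by a subcritical exponent. It
estimates the tail of the potential by H\"older's inequality and the norms of
characteristic functions in variable exponent spaces, and deduces a Hedberg-type
inequality whose constant is tracked up to the critical exponent. It then applies
a weak-type bound for a fractional maximal operator, obtained from the
$5r$-covering lemma, and adjusts the subcritical exponent to $t$. This scheme
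comes from \cite{MarS21} and is used again in \cite[Section 4]{HH23}. We know of
no other earlier proof in the variable order case.

The proof below needs none of these tools and quotes no result. Call a ball of
radius $e^{-k}$ heavy if the integral of $|f|^{n/\alpha}$ over it exceeds
$k^{-2n/\alpha^-}$. At most $k^{2n/\alpha^-}$ such balls can be disjoint, so the
centres of heavy balls with $k\ge m$ form a set whose content is exponentially
small in $m$. At every other point, the inequality $u\le1+u^p$ bounds the
potential by a multiple of $m^{1-\alpha^-/n}$. This is the whole argument.

The individual devices are classical. Cutting the potential at a radius that
depends on the level is Hedberg's idea \cite{Hed72}. Discarding the points near
which a measure concentrates is the idea of Cartan's lemma \cite{Car28}; see
\cite{ENV} for a recent use. Point-wise inequalities of Young's type are a
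familiar substitute for H\"older's inequality in the work of T.~Futamura,
Y.~Mizuta and T.~Shimomura on variable exponent potentials, see for example
\cite{FMS06, MS08}. The simplification comes from using one such inequality, at
the critical exponent, for both the near and the far part of the potential. The
near part then requires so little of $f$ that each scale can be covered
separately.

A few more lines allow $\alpha^-$ in the exponent to be replaced by $\alpha(x)$.

\begin{corollary}\label{cor:exp}
For $\alpha$ and $\beta$ as in Theorem~\ref{thm:main} there are positive
constants $c_3$ and $c_4$ such that
\[
\int_\Omega\exp\Big(c_3\big(\Ia f(x)\big)^{\frac{n}{n-\alpha(x)}}\Big)\,d\Hb\le c_4
\]
for every $f$ with $\|f\|_{L^{n/\alpha(\cdot)}(\Omega)}\le1$.
\end{corollary}

Section~\ref{sec:notation} fixes the notation. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof}, and Corollary~\ref{cor:exp}, which is a corollary of
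that proof, in Section~\ref{sec:appl}.

\section{Notations}\label{sec:notation}

Balls $B(x,r)$ are open, $|\Omega|$ is the Lebesgue measure of $\Omega$, and
$\sigma$ is the surface measure of the unit sphere in $\Rn$. The function $\alpha$
is \emph{$\log$-H\"older continuous} with constant $L$ if
\begin{equation}\label{eq:log}
|\alpha(x)-\alpha(y)|\le\frac{L}{\log(e+1/|x-y|)}
\quad\text{for all distinct }x,y\in\Omega.
\end{equation}
Since $\alpha$ is continuous and $\Omega$ is open, $\alpha^-$ and $\alpha^+$ agree
with the essential bounds used in \cite{HH21}. Throughout,
\[
p(y):=\frac{n}{\alpha(y)}>1,\qquad a:=\frac{\alpha^-}{n}\in(0,1),\qquad
b:=\inf_\Omega\beta>0.
\]
The norm $\|f\|_{L^{p(\cdot)}(\Omega)}$ is the infimum of those $\lambda>0$ for
which $\int_\Omega|f(y)/\lambda|^{p(y)}\,dy\le1$. We fix $f$ with norm at most $1$
and set
\[
\mu(A):=\int_{A\cap\Omega}|f(y)|^{p(y)}\,dy.
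\]
Letting $\lambda\downarrow1$ gives $\mu(\Rn)\le1$ by monotone convergence. This is
all that we use about $f$.

\begin{definition}\label{def:content}
The \emph{Hausdorff content of variable dimension} $\beta$ of $E\subset\Omega$ is
\[
\Hb(E):=\inf\Big\{\sum_i r_i^{\beta(x_i)}:
E\subset\bigcup_iB(x_i,r_i),\ x_i\in\Omega\Big\},
\]
where the covers are finite or countable. The \emph{Choquet integral} of
$g:\Omega\to[0,\infty]$ is
$\int_\Omega g\,d\Hb:=\int_0^\infty\Hb(\{g>t\})\,dt$.
\end{definition}

If $\beta$ is extended to $\Rn$ and arbitrary centres are allowed, as in
\cite{HH21}, the content can only decrease. Our estimates therefore hold for that
definition too. Covering by one ball shows that
\begin{equation}\label{eq:trivial}
\Hb(\Omega)\le(1+\diam\Omega)^n.
\end{equation}

\section{Point-wise and weak-type estimates}\label{sec:proof}

We begin with the contribution of an annulus to the potential.

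\begin{lemma}\label{lem:annulus}
If $x\in\Omega$, $0<r\le R\le1$ and $w\ge1$, then
\[
\int_{\{y\in\Omega:\,r\le|x-y|<R\}}\frac{|f(y)|}{|x-y|^{n-\alpha(x)}}\,dy
\le e^Lw^{-a}\Big(\sigma\log\frac Rr+w\,\mu(B(x,R))\Big).
\]
\end{lemma}

\begin{proof}
Let $y\in\Omega$ and $0<|x-y|<1$. The inequality $u\le1+u^{p(y)}$, valid for all
$u\ge0$, gives
\[
|f(y)|\,\big(w|x-y|^n\big)^{\alpha(y)/n}\le1+w|x-y|^n|f(y)|^{p(y)}.
\]
Moreover $|x-y|^{\alpha(x)}\le e^L|x-y|^{\alpha(y)}$ by \eqref{eq:log}. Hence
\begin{equation}\label{eq:young}
\frac{|f(y)|}{|x-y|^{n-\alpha(x)}}
\le e^Lw^{-\alpha(y)/n}\Big(\frac1{|x-y|^n}+w|f(y)|^{p(y)}\Big).
\end{equation}
Now use $w^{-\alpha(y)/n}\le w^{-a}$ and integrate over the annulus.
\end{proof}

Next we count the heavy balls. For integers $k,m\ge1$ let
\[
F_k:=\big\{x\in\Omega:\mu(B(x,e^{-k}))>k^{-2/a}\big\},\qquad
G_m:=\bigcup_{k\ge m}F_k.
\]

\begin{lemma}\label{lem:count}
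There is a constant $K$, depending only on $a$ and $b$, such that
$\Hb(G_m)\le Ke^{-bm/2}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Since $\mu(\Rn)\le1$, a disjoint family of balls $B(x,e^{-k})$ with $x\in F_k$ has
at most $k^{2/a}$ members. Take a largest such family. Every ball $B(x,e^{-k})$
with $x\in F_k$ meets one of its members, so the concentric balls of radius
$2e^{-k}<1$ cover $F_k$. Thus
\[
\Hb(G_m)\le\sum_{k\ge m}k^{2/a}(2e^{-k})^b
\le e^{-bm/2}\,2^b\sum_{k\ge1}k^{2/a}e^{-bk/2}=:Ke^{-bm/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\ge1$ and $x\in\Omega\setminus G_m$, and put $C:=e^L(\sigma+1)$. We divide
the integral $\Ia f(x)$ according to the size of $|x-y|$.
\begin{enumerate}
\item[(i)] Where $|x-y|\ge1$, the integrand is at most
$|f(y)|\le1+|f(y)|^{p(y)}$. This part is at most $|\Omega|+1$.
\item[(ii)] The part where $e^{-m}\le|x-y|<1$ is at most $Cm^{1-a}$, by
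Lemma~\ref{lem:annulus} with $w=m$.
\item[(iii)] For each $k\ge m$, the part where $e^{-k-1}\le|x-y|<e^{-k}$ is at
most $Ck^{-2}$, by Lemma~\ref{lem:annulus} with $w=k^{2/a}$. Indeed,
$w\,\mu(B(x,e^{-k}))\le1$ because $x\notin F_k$.
\end{enumerate}
As $\sum_{k\ge m} k^{-2}\le2$, we obtain
\begin{equation}\label{eq:good}
\Ia f(x)\le1+|\Omega|+3Cm^{1-a}\quad\text{for all }x\in\Omega\setminus G_m.
\end{equation}

Write $q:=1/(1-a)=n/(n-\alpha^-)$ and $t_0:=\max\{2(1+|\Omega|),6C\}$. Given
$t\ge t_0$, let $m\ge1$ be the integer part of $(t/(6C))^q$. The right-hand side
of \eqref{eq:good} is then at most $t$, so $\{\Ia f>t\}\subset G_m$.
Lemma~\ref{lem:count} yields
\[
\Hb(\{\Ia f>t\})\le Ke^{b/2}\exp(-c_2t^q),\qquad c_2:=\frac b2\,(6C)^{-q}.
\]
For $t<t_0$ we use \eqref{eq:trivial}. The theorem follows with
\[
c_1:=\max\big\{Ke^{b/2},\ (1+\diam\Omega)^n\exp(c_2t_0^q)\big\}.\qedhere
\]
\end{proof}

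\begin{remark}\label{rmk:constants}
For $\beta=n-\alpha$ we have $b=n-\alpha^+$. Then $c_2$ depends only on $n$,
$\alpha^-$, $\alpha^+$ and $L$. Since $|\Omega|\le(2\diam\Omega)^n$, the constant
$c_1$ can be taken to depend only on these and on $\diam\Omega$. This is the
dependence recorded at the end of \cite[Section 4]{HH21}.
\end{remark}

\section{Application to exponential integrability}\label{sec:appl}

The exponent $\alpha^-$ limited the size of the potential only in step (ii). We
improve that step and keep the same exceptional sets $G_m$.

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Let $m\ge1$ and $x\in\Omega\setminus G_m$, and put $\theta:=1-\alpha(x)/n$. Then
$\theta\ge\theta_0:=1-\alpha^+/n>0$. We cut the region in (ii) at the radius
$1/m$.

By Lemma~\ref{lem:annulus} with $w=1$, the part where $1/m\le|x-y|<1$ is at most
\[
e^L(\sigma\log m+1)\le Cm^\theta/\theta_0.
\]
If $e^{-m}\le|x-y|<1/m$, then $|\alpha(x)-\alpha(y)|\log m\le L$ by
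\eqref{eq:log}, and so $m^{-\alpha(y)/n}\le e^Lm^{-\alpha(x)/n}$. Integrating
\eqref{eq:young} with $w=m$ shows that this part is at most $e^LCm^\theta$.
Together with (i) and (iii) this gives
\[
\Ia f(x)\le C_1m^\theta,\qquad C_1:=1+|\Omega|+C\big(2+e^L+1/\theta_0\big).
\]
Hence the function $g(x):=(\Ia f(x))^{n/(n-\alpha(x))}$ satisfies $g\le C_2m$ in
$\Omega\setminus G_m$, where $C_2:=C_1^{1/\theta_0}$.

Choose $c_3:=b/(4C_2)$. Then $\{e^{c_3g}>t\}\subset G_m$ whenever
$t\ge e^{bm/4}$. We cut the Choquet integral at the points $t=e^{bm/4}$, $m\ge1$,
and conclude from \eqref{eq:trivial} and Lemma~\ref{lem:count} that
\[
\int_\Omega e^{c_3g}\,d\Hb
\le e^{b/4}(1+\diam\Omega)^n+K\sum_{m\ge1}e^{b(m+1)/4}e^{-bm/2}=:c_4<\infty.
\qedhere
\]
\end{proof}

\end{document}
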